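\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\off}{off}

\title{Schatten-class Truncated Toeplitz and Hankel Operators on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a convex domain we mean a nonempty open convex set $\Omega\subset\R^n$ that contains no line. We call it smooth if it is bounded and has a $C^2$ boundary of everywhere positive Gauss curvature. We write $\hat g(\zeta)=\int g(t)e^{-2\pi i\ip t\zeta}\,dt$. The Paley--Wiener space $PW(\Omega)$ consists of the functions in $L^2(\R^n)$ whose Fourier transform vanishes off $\Omega$, and $P_\Omega$ is the orthogonal projection onto it. When $n=1$, a half-line gives the Hardy space, and an interval gives the model space of a singular inner function with one atom.

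A symbol $\phi$ determines a truncated Toeplitz operator (TTO) and a truncated Hankel operator (THO) on $PW(\Omega)$, namely
$$A_\phi=P_\Omega M_\phi\qquad\text{and}\qquad \Gamma_\phi=P_{-\Omega}M_\phi .$$
The Fourier transform and a reflection turn both into operators $H_a:L^2(Y)\to L^2(X)$ of the form
$$(H_af)(\xi)=\int_Y a(\xi+\eta)f(\eta)\,d\eta .$$
For a TTO we have $X=\Omega$, $Y=-\Omega$ and $a=\hat\phi$. For a THO we have $X=Y=\Omega$ and $a(\zeta)=\hat\phi(-\zeta)$. We allow $a$ to be any distribution on $Z=X+Y$, so that $H_a$ is initially a bilinear form on test functions. It belongs to the Schatten class $S_p$, $0<p<\infty$, if it extends to a compact operator whose singular values are in $l^p$. Otherwise we set $\|H_a\|_{S_p}=\infty$.

On the Hardy space, the theorem of Peller and Semmes \cite{Peller,Semmes} says that a Hankel operator is in $S_p$ exactly when its symbol is in a Besov space. Rochberg \cite{Rochberg} proved the corresponding result for an interval, and Bessonov \cite{Bessonov} described the symbols for all $p>0$ by their oscillation. Lopatto and Rochberg \cite{LR} sought such criteria for TTOs on model spaces. Their main obstacle is to split an operator into an analytic and a conjugate analytic part, each of which is essentially a classical Hankel operator. For an interval this can be done, with one part for each endpoint.

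Rochberg asked in \cite{Rochberg} what happens in several variables. There the two endpoints are replaced by a whole boundary, and in general no reduction to finitely many classical operators is available. Our aim is to answer this question for general convex domains. In Section 3 we define a Besov space $B_p(Z)$ adapted to the boundary of $Z$. We say that \emph{Peller's criterion holds} for $p$ if
$$\|H_a\|_{S_p}\asymp\|a\|_{B_p(Z)}\qquad\text{for all distributions $a$ on $Z$.}$$

Peng established the criterion for the cube \cite{PengCube}. For the disk he obtained it when $1\le p\le 2$ and left sufficiency for $p>2$ open \cite{PengDisk}. The closest work to ours is that of Bampouras and Perfekt \cite{BP}, who introduced Besov spaces of this type for a class of admissible domains. They proved the criterion for THOs on those domains when $1\le p\le2$, on smooth domains when $1\le p<2(n+1)/(n-1)$, and on product Hardy spaces and simple polytopes for all $p\ge1$. We understand that Bampouras has since treated general polytopes for $p\geq 1$, and we claim no priority for that case.

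Here is a summary of what follows; the precise statement is Theorem 5. We show that Peller's criterion holds for THOs on \emph{every} convex domain in $\R^n$ when
$$\frac{n-1}{n+1}<p<\frac{2(n-1)}{n-2},$$
with constants that depend only on $n$ and $p$. In the plane this is the range $1/3<p<\infty$, and it is best possible. On a smooth domain of any dimension, symmetric or not, the criterion holds for TTOs and for THOs if and only if $p>(n-1)/(n+1)$. In particular this settles the case of the disk and the ball.

We also determine which domains satisfy the criterion for all large $p$. In Section 2 we attach two growth exponents $\mu(\Omega)$ and $\kappa(\Omega)$ to a convex domain and prove sharp universal bounds for them. After some local estimates in Section 3, we show in Section 4 that the Besov condition is necessary when $p>\mu$, and in Section 5 that it is sufficient when $p<2+2/(n\kappa)$. In Section 6 we show that the criterion for THOs fails when $p<\mu$ and when $p>2+2/\kappa$. Thus it holds for all $p\geq1$ precisely when $\kappa=0$. This is true of every planar domain, but not of every domain in $\R^3$.

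Throughout, $n\ge2$ unless we say otherwise. Implied constants may depend on $n$, on the exponents, on the parameters $R$ and $\epsilon$ below, and on the constants in conditions $(D_r)$ and $(U_s)$ when those are assumed. We use three standard facts about Schatten classes \cite{Peller,Zhu}. For $p\le1$ the quantity $\|\cdot\|_{S_p}^p$ is subadditive. For $p\ge1$, passing to the diagonal of a block matrix does not increase the $S_p$ norm. Finally, the classes with $p\ge1$ form a complex interpolation scale, to which Stein's theorem on analytic families applies.

\section{Counting Macbeath Regions}

Let $\Omega$ be a convex domain. For $x\in\Omega$ put
$$E(x)=(\Omega-x)\cap(x-\Omega),\qquad v(x)=|E(x)|.$$
The set $E(x)$ is the open unit ball of a norm $|\cdot|_x$, and $x+E(x)$ is the Macbeath region of $x$ \cite{Macbeath}. We add a subscript to $E$ and $v$ when the domain must be specified. Since $E((1-t)x+tx')\supset(1-t)E(x)+tE(x')$, for $\xi\in\Omega$ we have
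\begin{equation}\label{nest}
\begin{aligned}
E(\xi)&\supset(1-t)E(x)&&\text{if }|\xi-x|_x<t<1,\\
E(\xi)&\subset(1+R)E(x)&&\text{if }|\xi-x|_x<R .
\end{aligned}
\end{equation}
For the second line, write $x$ as a convex combination of $\xi$ and $x-(\xi-x)/R$.

To \emph{normalize} a symmetric convex body $E$ is to make a linear change of variables after which $\B\subset E\subset\sqrt n\,\B$, where $\B$ is the Euclidean unit ball. This is possible by John's theorem. It follows that $|E|\,|E^\circ|\asymp1$, where $E^\circ$ is the polar body.

Write $\dist(x)$ for the distance from $x$ to $\partial\Omega$. If $\dist(x)<\delta$, then one of the points $x\pm\sqrt n\,\delta e_i$ is outside $\Omega$. Integrating along lines parallel to the axes gives
\begin{equation}\label{layer}
|\{x\in\Omega:\ |x-x_0|<t,\ \dist(x)<\delta\}|\lesssim\delta t^{n-1}.
\end{equation}
Also, if $h\in E(x)$ and $K$ is the section of $\Omega$ through $x$ orthogonal to $e_i$, then $E(x)$ contains the convex hull of $\pm h$ and $E_K(x)$. Hence
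\begin{equation}\label{slice}
v(x)\gtrsim|h_i|\,v_K(x).
\end{equation}

The next two lemmas hold for all $n\ge1$. The convex function used in the first is the universal barrier of Nesterov and Nemirovskii \cite{NN}. The second is a form of an estimate of B\'ar\'any and Larman \cite{BL}.

\begin{lemma}\leavevmode
\begin{enumerate}[(a)]
\item For each $x\in\Omega$ there is a vector $\gamma(x)$ such that $|\ip{\gamma(x)}h|\le|h|_x$ for all $h$, and
$$\ip{\gamma(x)}{\xi-x}\le1-\frac{|\xi-x|_x}{n+1}\qquad(\xi\in\Omega).$$
\item If $F$ is a bounded open symmetric convex set, then
$$\int_{\{x:\,F\subset E(x)\}}v(x)^{-2}\,dx\lesssim|F|^{-1}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi=(\Omega-x)^\circ$. This is a compact convex set containing $0$, and it has interior points because $\Omega$ contains no line. Let $\gamma=\gamma(x)$ be its centroid. Minkowski's inclusion $-(\Pi-\gamma)\subset n(\Pi-\gamma)$ and the identity $E(x)^\circ=\operatorname{conv}(\Pi\cup-\Pi)$ give
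$$\Pi\subset E(x)^\circ\subset\Pi-\Pi\subset(n+1)(\Pi-\gamma).$$
Since $|\cdot|_x$ is the support function of $E(x)^\circ$, this proves (a). It also shows that $|\Pi|\asymp1/v(x)$.

Let $h_\Omega$ be the support function of $\Omega$. Then $h_\Omega(y)-\ip xy$ is the gauge of $\Pi$, so
$$g(x)=\int_{\R^n}e^{\ip xy-h_\Omega(y)}\,dy=n!\,|\Pi| .$$
The gradient and Hessian of $\log g$ are the mean and covariance of the probability density $e^{\ip xy-h_\Omega(y)}/g(x)$. The mean is $(n+1)\gamma(x)$. The density is at most $1/g(x)$, and by Chebyshev's inequality half of its mass lies in a fixed dilate of the covariance ellipsoid. Therefore
$$\det\nabla^2\log g\gtrsim g^2\asymp v^{-2}.$$
The map $\nabla\log g$ is injective by strict convexity, and it sends the set in (b) into $(n+1)F^\circ$. Part (b) follows by changing variables.
\end{proof}

\begin{lemma}
If $0\le\sigma<2/(n+1)$, then the integral of $v^{-\sigma}$ over the part of $\Omega$ in any ball of radius $R$ is at most $C(n,\sigma,R)$.
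\end{lemma}
\begin{proof}
Where $\dist(x)\ge1$ we have $v\gtrsim1$. Where $\delta\le\dist(x)<2\delta$ we have $\delta\B\subset E(x)$. By H\"older's inequality, \eqref{layer} and Lemma 1(b), this layer contributes at most $C\delta^{1-\sigma/2}\delta^{-n\sigma/2}$. Now sum over dyadic $\delta\le1$.
\end{proof}

The measure $dx/v(x)$ counts Macbeath regions. We consider two conditions, in each of which the inequality is required for every $R$, uniformly in the free variable:
\begin{align}
\int_{\{\xi\in\Omega:\ |\xi-x|_x<R\}}\Big(\frac{v(\xi)}{v(x)}\Big)^r\frac{d\xi}{v(\xi)}&\le C_R\qquad(x\in\Omega),\tag{$D_r$}\\
\int_{\{x\in\Omega:\ |\xi-x|_x<R\}}\Big(\frac{v(\xi)}{v(x)}\Big)^s\frac{dx}{v(x)}&\le C_R\qquad(\xi\in\Omega).\tag{$U_s$}
\end{align}
The first counts the small regions lying below a given one. The second counts the large regions lying above a given one. Both are affine invariant, and by \eqref{nest} both become weaker as the exponent grows. Let $\mu(\Omega)$ be the infimum of the $r>0$ for which $(D_r)$ holds, and let $\kappa(\Omega)$ be the infimum of the $s>0$ for which $(U_s)$ holds. These numbers are akin to the volume entropy of a Hilbert geometry; compare \cite{VW}.

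\begin{theorem}\leavevmode
\begin{enumerate}[(a)]
\item Every convex domain satisfies $(D_r)$ for $r>\frac{n-1}{n+1}$ and $(U_s)$ for $s>\frac{n-2}n$, with constants independent of the domain.
\item If $\Omega$ is a polyhedron, then $\mu=\kappa=0$.
\item If $\Omega$ is smooth, then $\kappa=0$, and $(D_r)$ fails for $r\le\frac{n-1}{n+1}$.
\item For the bounded domain $\Lambda=\{(x_1,x')\in\R\times\R^{n-1}:|x'|<x_1<1\}$ we have $\kappa=\frac{n-2}n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We may assume $r,s<1$. For $(D_r)$, normalize $E(x)$ and apply Lemma 2 with $\sigma=1-r$.

For $(U_s)$, take $\xi=0$ and normalize $E(0)$. We must bound the integral of $v^{-1-s}$ over $G=\{x:|x|_x<R\}$. On $G$ we have $x/R\in E(x)$, and $\dist(x)\ge1/(1+R)$ by \eqref{nest}. In particular the part where $|x|<1$ contributes $O(1)$.

Let $G(t,\delta)$ be the part of $G$ where $t\le|x|<2t$ and $\delta\le\dist(x)<2\delta$. Split it into $n$ pieces, on the $i$th of which $|x_i|\ge t/\sqrt n$. On that piece, \eqref{slice} gives $v(x)\gtrsim t\,v_K(x)$, where $K$ is the section through $x$ orthogonal to $e_i$. Apply Lemma 1(b) in each section, with $F$ a ball of radius $\delta$, and integrate in $x_i$. We get
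$$\int_{G(t,\delta)}v^{-2}\lesssim t^{-1}\delta^{1-n}.$$
By \eqref{layer} and H\"older's inequality,
$$\int_{G(t,\delta)}v^{-1-s}\lesssim(\delta t^{n-1})^{\frac{1-s}2}(t^{-1}\delta^{1-n})^{\frac{1+s}2}=t^{\frac{n-2-ns}2}\,\delta^{\frac{2-n-ns}2}.$$
Both exponents are negative, so we may sum over dyadic $t\ge1$ and $\delta\gtrsim1$.

(b) Let $\Omega=\{\ell_1>0,\dots,\ell_N>0\}$ with $\ell_i$ affine. Then
$$|\xi-x|_x=\max_i|\ell_i(\xi)-\ell_i(x)|/\ell_i(x).$$
Suppose $|\xi-x|_x<R$ and $v(x)\le Tv(\xi)$, where $T\geq1$. Normalizing $E(x)$ and using \eqref{nest}, we see that $E(x)\subset CT\,E(\xi)$. So all the ratios $\ell_i(x)/\ell_i(\xi)$ lie between $c$ and $CT$.

When one of $x,\xi$ is fixed, the other is therefore confined to $O(\log^N(2T))$ sets, on each of which every $\ell_i$ varies by a factor of at most $5/4$. Such a set is contained in $x'+\frac12E(x')$ for any of its points $x'$, so it has measure $O(1)$ for $dx/v(x)$. Summing over dyadic $T$ proves both conditions for all positive exponents.

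(c) Comparison with inner and outer tangent balls gives $v(x)\asymp\dist(x)^{(n+1)/2}$ and $\operatorname{diam}E(x)\lesssim\dist(x)^{1/2}$, with constants depending on $\Omega$. Hence $\int_\Omega v^{r-1}=\infty$ for $r\le\frac{n-1}{n+1}$, and $(D_r)$ fails.

If $|\xi-x|_x<R$ and $\dist(x)\asymp\delta$, then $|x-\xi|\lesssim\delta^{1/2}$ and $\delta\gtrsim\dist(\xi)$. By \eqref{layer}, these $x$ fill a volume $O(\delta^{(n+1)/2})$. Their contribution to $(U_s)$ is thus $O((\dist(\xi)/\delta)^{s(n+1)/2})$, which is summable for every $s>0$.

(d) First consider the full cone $\{x_1>|x'|\}$. By Lorentz and dilation invariance, $v(x)=c(x_1^2-|x'|^2)^{n/2}$. For $\xi=2e_1$ and $R=1$, the region in $(U_s)$ is the translate of the cone by $e_1$. For large $t$ it contains the set where $t<x_1<2t$ and $2<x_1-|x'|<3$. This set has volume comparable to $t^{n-1}$, and $v\asymp t^{n/2}$ on it. So the integral diverges when $s\le\frac{n-2}n$.

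The domain $\Lambda$ has the same sets $E(x)$ as the cone when $x_1<1/2$. Letting $\xi$ tend to $0$ along the axis and rescaling, we get $\kappa(\Lambda)\ge\frac{n-2}n$. Equality follows from (a).
\end{proof}

\section{Cutting the Operators into Blocks}

From now on $X$, $Y$ and $Z=X+Y$ are convex domains, and $E$, $v$ without a subscript refer to $Z$. We call the pair $(X,Y)$ \emph{balanced} if there is an $\epsilon\in(0,1/2]$ such that every $z\in Z$ can be written as
$$z=x+y,\qquad x+\epsilon E(z)\subset X,\qquad y+\epsilon E(z)\subset Y .$$

\begin{lemma}
If $Y$ is a translate of $X$, then the pair is balanced with $\epsilon=1/2$. If $X$ and $Y$ are smooth, then the pair is balanced and $Z$ is smooth.
\end{lemma}
\begin{proof}
For the first claim we may assume $X=Y$, and take $x=y=z/2$.

A bounded convex domain is smooth exactly when its support function is $C^2$ away from $0$, with Hessian positive definite on the tangent spaces of the sphere \cite[Section 2.5]{Schneider}. Hence $Z$ is smooth, and $h_X-\epsilon h_Z$ and $h_Y-\epsilon h_Z$ are convex for small $\epsilon$. This gives convex bodies $X_0,Y_0$ with
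$$\overline X=\epsilon\overline Z+X_0,\qquad \overline Y=\epsilon\overline Z+Y_0,\qquad X_0+Y_0=(1-2\epsilon)\overline Z.$$
Write $(1-2\epsilon)z=x_0+y_0$ accordingly, and take $x=\epsilon z+x_0$, $y=\epsilon z+y_0$.
\end{proof}

So our framework includes THOs on all convex domains, and TTOs on all centrally symmetric and all smooth ones. We fix a balanced pair and put $\delta=\epsilon/20$.

Choose a maximal family of points $z_m\in Z$ for which the sets $z_m+\delta E_m$ are disjoint, where $E_m=E(z_m)$. Write $v_m=v(z_m)$ and $|\cdot|_m=|\cdot|_{z_m}$. By \eqref{nest} and a comparison of volumes, the sets $z_m+3\delta E_m$ cover $Z$, while the sets $z_m+\frac12E_m$ are locally finite and have bounded overlap.

Mollifying characteristic functions and dividing by the sum, we obtain a smooth partition of unity $\psi_m\ge0$ on $Z$ with the following properties. The function $\psi_m$ is supported in $z_m+4\delta E_m$, and $\psi_m\gtrsim1$ on $z_m+\delta E_m$. When $E_m$ is normalized, the derivatives of $\psi_m$ of each order are bounded independently of $m$ and $Z$. Define $\phi_m$ by $\hat\phi_m=a\psi_m$, and set
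$$\|a\|_{B_p(Z)}^p=\sum_m b_m,\qquad b_m=v_m\|\phi_m\|_{L^p}^p .$$
For a half-line this is the usual definition of the Besov space $B^{1/p}_{p,p}$.

Under a linear substitution $\zeta=T\zeta'$, the operator $H_a$ is unitarily equivalent to the one with symbol $|\det T|\,a\circ T$, and the numbers $b_m$ do not change. We may therefore normalize any one $E_m$ when proving estimates. We may also translate $X$ and $Y$.

Split $z_m=x_m+y_m$ as in the definition of a balanced pair, and put
$$P_m=x_m+\tfrac\epsilon2E_m,\qquad X_m=\{\xi\in X:|\xi-x_m|_m<2\}.$$
Define $Q_m,Y_m\subset Y$ in the same way from $y_m$. Since $X+y_m\subset Z$, we have $\epsilon E_m\subset E_X(x_m)\subset E_m$. Hence, by \eqref{nest},
\begin{equation}\label{shape}
\tfrac\epsilon2E_m\subset E_X(\xi)\subset\tfrac32E_m\qquad(\xi\in P_m).
\end{equation}

\begin{lemma}
The following statements hold, as do their analogues for $Y$.
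\begin{enumerate}[(a)]
\item If $\xi\in X$, $\eta\in Y$ and $\xi+\eta\in z_m+\frac12E_m$, then $\xi\in X_m$.
\item The sets $P_m$ have bounded overlap.
\item If $X$ satisfies $(D_r)$, then for each $m$ we have $\sum(v_k/v_m)^r\lesssim1$, the sum being over those $k$ for which $P_k$ meets $X_m$.
\item If $X$ satisfies $(U_s)$, then for each $\xi\in X$ we have $\sum(v_X(\xi)/v_m)^s\lesssim1$, the sum being over those $m$ for which $|\xi-x_m|_m<3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The points $\xi+y_m$ and $x_m+\eta$ lie in $Z$, and their midpoint $w$ lies in $z_m+\frac14E_m$. So $\xi+y_m-w\in E(w)\subset\frac54E_m$, which gives $\xi-x_m\in\frac32E_m$.

(b) Suppose $\xi\in P_m$. By \eqref{nest} and \eqref{shape}, every $z\in z_m+\delta E_m$ satisfies $E(z)\supset\frac12E_X(\xi)$ and $v(z)\asymp v_X(\xi)$. These sets are disjoint, and each contributes at least $c/v_X(\xi)$ to the integral in Lemma 1(b) for $Z$, with $F=\frac12E_X(\xi)$. So there are boundedly many such $m$.

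(c) If $P_k$ meets $X_m$, then \eqref{nest} and \eqref{shape} give $E_k\subset CE_m$, so $P_k\subset x_m+CE_m$. Also $v_k^r\asymp\int_{P_k}v_X^{r-1}$. Sum over $k$, and use (b) and $(D_r)$ at $x_m$.

(d) If $|\xi-x_m|_m<3$ and $x\in P_m$, then $\xi-x\in(8/\epsilon)E_X(x)$. Also $v_m^{-s}\asymp\int_{P_m}v_X^{-1-s}$. Sum over $m$, and use (b) and $(U_s)$.
\end{proof}

We write $H=H_a$ and $H_m=H_{a\psi_m}$. Then $H=\sum H_m$, and the sum is finite on each pair of test functions. By Lemma 4(a), the kernel of $H_m$ vanishes off $X_m\times Y_m$. Below, $f\otimes g$ is the operator with kernel $f(\xi)g(\eta)$.

We will use the Plancherel--P\'olya inequality \cite{Triebel}. It says that if $\hat\phi$ is supported in a ball of radius $\sqrt n$ and $L>0$, then for every $p>0$,
\begin{equation}\label{PP}
\sum_{\nu\in\mathbb Z^n}|\phi(\nu/L)|^p\le C(n,p,L)\,\|\phi\|_{L^p}^p .
\end{equation}

\begin{lemma}
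If $0<p\le1$ and $b_m<\infty$, then $H_m=\sum_\nu\lambda_{m\nu}\,f_{m\nu}\otimes g_{m\nu}$, where
$$|f_{m\nu}|=v_m^{-1/2}1_{X_m},\qquad|g_{m\nu}|=v_m^{-1/2}1_{Y_m},\qquad\sum_\nu|\lambda_{m\nu}|^p\lesssim b_m .$$
\end{lemma}
\begin{proof}
Normalize $E_m$ and let $L=8n$. The cube of side $L$ centered at $z_m$ contains $X_m+Y_m$ and the support of $\psi_m$. On this cube,
$$(a\psi_m)(\zeta)=L^{-n}\sum_\nu\phi_m(\nu/L)e^{-2\pi i\ip\nu\zeta/L}.$$
Put $\zeta=\xi+\eta$ and apply \eqref{PP}.
\end{proof}

The proof of the next lemma adapts Peller's use of periodization \cite{Peller}.

\begin{lemma}
For every $p>0$ we have $b_m\lesssim\|1_{P_m}H1_{Q_m}\|_{S_p}^p$.
\end{lemma}
\begin{proof}
Normalize $E_m$ and assume $x_m=y_m=0$. Choose an integer $N$ and a function $\chi\in C_c^\infty(\delta\B)$ whose translates by $N^{-1}\mathbb Z^n$ sum to $1$. Both can be taken to depend only on $n$ and $\delta$.

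The function $\psi_m(\xi+\eta)\chi(\eta)$ is supported in $5\delta E_m\times\delta E_m\subset P_m\times Q_m$. Its Fourier coefficients on a fixed large cube are uniformly bounded in $l^{\min(p,1)}$. Multiplying a kernel by a character does not change its singular values. Hence the operator $K$ with kernel $(a\psi_m)(\xi+\eta)\chi(\eta)$ satisfies
$$\|K\|_{S_p}\lesssim\|1_{P_m}H1_{Q_m}\|_{S_p}.$$

Let $L=8n$, and let $\tilde a$ be the periodization of $a\psi_m$ on the torus $\R^n/L\mathbb Z^n$. The operator on this torus with kernel $\tilde a(\xi+\eta)$ has singular values $|\phi_m(\nu/L)|$. Inserting the translates of $\chi$, we write it as a sum of $(LN)^n$ operators. A substitution $(\xi,\eta)\mapsto(\xi-u,\eta+u)$ shows that each of them has the same nonzero singular values as $K$. Therefore
$$\sum_\nu|\phi_m(\nu/L)|^p\lesssim\|1_{P_m}H1_{Q_m}\|_{S_p}^p .$$
Multiplying $a$ by $e^{2\pi i\ip t\zeta}$ replaces $\nu/L$ by $t+\nu/L$ and leaves the right side unchanged. Integrate over $t\in[0,1/L]^n$.
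\end{proof}

\section{Necessity of the Besov Condition}

For $p<1$ one cannot discard the off-diagonal blocks of a matrix. The usual remedy is to pass to a sparse family of blocks and absorb the remaining error \cite{Semmes,Luecking}. Here the number of small blocks below a given one grows like a power, and estimating them in pairs would lose a factor of two in $p$. We instead choose the family at random and keep the small blocks together, using the fact that the pieces in Lemma 5 have rank one.

\begin{theorem}
If $(X,Y)$ is balanced and $p>\max(\mu(X),\mu(Y))$, then $\|a\|_{B_p(Z)}\lesssim\|H_a\|_{S_p}$.
\end{theorem}
\begin{proof}
Assume $H\in S_p$, and let $\beta_k=\|1_{P_k}H1_{Q_k}\|_{S_p}^p$. By Lemma 6 it is enough to show that $\sum\beta_k\lesssim\|H\|_{S_p}^p$.

For a finite set $U$ of indices, consider the block matrix $\mathbf H_U=(1_{P_k}H1_{Q_l})_{k,l\in U}$, acting from $\bigoplus L^2(Q_l)$ to $\bigoplus L^2(P_k)$. By Lemma 4(b), $\|\mathbf H_U\|_{S_p}\lesssim\|H\|_{S_p}$. If $p\ge1$, we take the diagonal and are done.

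Let $p<1$, and fix $r<p$ such that $X$ and $Y$ satisfy $(D_r)$. Writing $\off$ for the off-diagonal part of a block matrix, we have
\begin{equation}\label{diag}
\sum_{k\in U}\beta_k\le C\|H\|_{S_p}^p+\|\off\mathbf H_U\|_{S_p}^p .
\end{equation}
Fix $\lambda>0$ and put $\omega_k=\min(1,v_k/\lambda)$. For the moment assume that
\begin{equation}\label{apriori}
\sum_k\omega_k\beta_k<\infty .
\end{equation}
Let $\mathcal F$ be a finite set of indices and let $0<q<1$. Form $U$ by selecting each $k\in\mathcal F$ independently with probability $q\omega_k$.

Fix $m$ and one of the operators $f_{m\nu}\otimes g_{m\nu}$ of Lemma 5, and let $\mathbf G$ be its block matrix over $U$. Put $w_k=v_k/v_m$ if $P_k$ meets $X_m$ or $Q_k$ meets $Y_m$, and $w_k=0$ otherwise. Then
$$\|1_{P_k}f_{m\nu}\|^2\le w_k,\qquad\|1_{Q_k}g_{m\nu}\|^2\le w_k,\qquad\sum_kw_k^r\lesssim1,$$
the last inequality by Lemma 4(c). In particular $w_k\lesssim1$, so every $k$ with $w_k>0$ is selected with probability at most $Cq\omega_m$.

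Given $0<\tau<1$, let $U_1$ consist of the $k\in U$ with $w_k\ge\tau$, and $U_2$ of those with $0<w_k<\tau$. Put $W_i=\sum_{k\in U_i}w_k$. We estimate the off-diagonal blocks in $U_1\times U_1$ one at a time. The parts of $\mathbf G$ in $U_1\times U_2$ and $U_2\times U_1$ have rank one. The off-diagonal part in $U_2\times U_2$ is a rank one operator minus its diagonal. Since $W_2^p\le\sum_{U_2}w_k^p$, we obtain
$$\|\off\mathbf G\|_{S_p}^p\le\sum_{\substack{k,l\in U_1\\k\ne l}}(w_kw_l)^{p/2}+2(W_1W_2)^{p/2}+2\sum_{k\in U_2}w_k^p .$$
There are $O(\tau^{-r})$ indices with $w_k\ge\tau$. So the first term has expectation $O(\tau^{-2r}q^2\omega_m^2)$. In the second term $W_1$ and $W_2$ are independent, with
$$\mathbb E\,W_1^{p/2}\lesssim\tau^{-r}q\omega_m,\qquad \mathbb E\,W_2^{p/2}\le(\mathbb E\,W_2)^{p/2}\lesssim q^{p/2}.$$
The third term has expectation $O(q\omega_m\tau^{p-r})$. Altogether,
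$$\mathbb E\,\|\off\mathbf G\|_{S_p}^p\lesssim q\omega_m\big(\tau^{-2r}q^{p/2}+\tau^{p-r}\big).$$

Now sum over $m$ and $\nu$, using Lemmas 5 and 6, and take expectations in \eqref{diag}. This gives
$$q\sum_{k\in\mathcal F}\omega_k\beta_k\le C\|H\|_{S_p}^p+Cq\big(\tau^{-2r}q^{p/2}+\tau^{p-r}\big)\sum_m\omega_m\beta_m .$$
Choose $\tau$ and then $q$ so that the coefficient of the last sum is at most $q/2$. Let $\mathcal F$ exhaust the indices. By \eqref{apriori} we may absorb that sum, and we get
\begin{equation}\label{weighted}
\sum_k\omega_k\beta_k\lesssim\|H\|_{S_p}^p ,
\end{equation}
with a constant independent of $\lambda$.

It remains to remove the assumption \eqref{apriori}. By Lemma 1(a), there is a linear function that is at least $c|\zeta|-C$ on $Z$, for some $c>0$. It is bounded below on $X$ and on $Y$. Adding constants, we obtain affine functions $\ell_X\ge0$ on $X$ and $\ell_Y\ge0$ on $Y$ with $\ell_X(\xi)+\ell_Y(\eta)=\ell(\xi+\eta)$. Here $\ell\geq0$ on $Z$, and $e^{-t\ell}$ is integrable over $Z$ for every $t>0$.

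The operator $H^{(t)}=e^{-t\ell_X}He^{-t\ell_Y}$ has symbol $ae^{-t\ell}$, and $\|H^{(t)}\|_{S_p}\le\|H\|_{S_p}$. On the set $z_k+\frac12E_k$, which contains $P_k+Q_k$, the function $\ell$ lies between $\frac12\ell(z_k)$ and $\frac32\ell(z_k)$. So the numbers $\beta_k^{(t)}$ belonging to $H^{(t)}$ satisfy
$$\sum_k\omega_k\beta^{(t)}_k\le\lambda^{-1}\|H\|^p_{S_p}\sum_kv_ke^{-tp\ell(z_k)/2}\lesssim\lambda^{-1}\|H\|^p_{S_p}\int_Ze^{-tp\ell/3}<\infty .$$
Thus \eqref{weighted} holds for $H^{(t)}$. For each $k$ we have $\beta_k^{(t)}\to\beta_k$ as $t\to0$. Let $t\to0$ and then $\lambda\to0$.
\end{proof}

\section{Sufficiency of the Besov Condition}

For $p>2$ we interpolate between weighted versions of the operator, as is done in the classical theory \cite{Peller,JP} and in \cite{BP}. The weights are supplied by the next lemma. A plain power of $v_X$ would give a smaller range. We gain by first moving each point toward a fixed interior point, which makes its Macbeath region thick in one direction.

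\begin{lemma}
Suppose that $X$ satisfies $(U_s)$ and that $0<\alpha<2/(ns)$. Then there are positive continuous functions $\rho_m$ on $X$ such that
$$\sum_m\frac{1_{X_m}(\xi)}{\rho_m(\xi)}\lesssim1\quad(\xi\in X),\qquad\qquad\int_{X_m}\rho_m^\alpha\lesssim v_m .$$
\end{lemma}
\begin{proof}
Assume $0\in X$. Let $d=1-\|\cdot\|_X$, where $\|\cdot\|_X$ is the gauge of $X$. The function $d$ is concave, and $0<d\le1$ on $X$. Let $d_m$ be the power of $2$ with $d(x_m)/4<d_m\le d(x_m)/2$. For a small $\theta>0$, to be chosen below, put
$$\rho_m(\xi)=\left(\frac{v_m}{v_X((1-d_m)\xi)}\right)^s\left(\frac{d_m}{d(\xi)}\right)^\theta .$$

Let $\xi\in X_m$. Since $(1\pm d_m)x_m\in X$, we have $d_mx_m\in E_m$, and so
\begin{equation}\label{lift}
|(1-d_m)\xi-x_m|_m<3 .
\end{equation}
Also $x_m-\frac\epsilon2(\xi-x_m)\in X$, so $d(\xi)\lesssim d_m$ by concavity.

Now fix $\xi$ and a dyadic number $d_*\gtrsim d(\xi)$. By \eqref{lift} and Lemma 4(d) at the point $(1-d_*)\xi$, the indices with $d_m=d_*$ contribute $O((d(\xi)/d_*)^\theta)$ to the sum in the statement. Summing over $d_*$ proves the first inequality.

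For the second, normalize $E_m$ and rotate so that $x_m=|x_m|e_1$. We first note that
\begin{equation}\label{thick}
d_m(1+|x_m|)\gtrsim1 .
\end{equation}
This is clear if $d(x_m)\ge1/2$. Otherwise the boundary point $x_m/\|x_m\|_X$ is within $2d(x_m)|x_m|$ of $x_m$, while $x_m+\epsilon\B\subset X$.

Let $\xi\in X_m$ and $u=(1-d_m)\xi$. Then $(1\pm d_m)u\in X$. So \eqref{slice} gives $v_X(u)\gtrsim d_m|u_1|\,v_K(u)$, where $K$ is the section of $X$ through $u$ orthogonal to $e_1$. By \eqref{lift}, $u$ lies within $3\sqrt n$ of $x_m$. If $0<\sigma<2/n$, then $\sigma<1$, and Lemma 2 in dimension $n-1$ yields
$$\int_{X_m}v_X((1-d_m)\xi)^{-\sigma}\,d\xi\lesssim\int_{|u_1-|x_m||<3\sqrt n}(d_m|u_1|)^{-\sigma}\,du_1\lesssim\big(d_m(1+|x_m|)\big)^{-\sigma}.$$
The right side is bounded, by \eqref{thick}.

Next, for $\xi\in X_m$ and $t=\min(1,\dist(\xi))/(2\sqrt n)$, the point $\xi+t(\xi-x_m)$ is in $X$. Concavity gives $d(\xi)\gtrsim t\,d_m$. Hence, by \eqref{layer},
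$$\int_{X_m}(d_m/d(\xi))^{1/2}\,d\xi\lesssim1 .$$
Choose $\sigma$ with $s\alpha<\sigma<2/n$, and then $\theta$ with $s\alpha/\sigma+2\theta\alpha=1$. H\"older's inequality finishes the proof.
\end{proof}

\begin{theorem}
Let $(X,Y)$ be balanced and let $\kappa=\max(\kappa(X),\kappa(Y))$. If $0<p<2+2/(n\kappa)$, where the upper limit is $\infty$ for $\kappa=0$, then $\|H_a\|_{S_p}\lesssim\|a\|_{B_p(Z)}$.
\end{theorem}
\begin{proof}
For $p\le1$ this follows at once from Lemma 5, since $|X_m|,|Y_m|\lesssim v_m$.

For $p>1$ it suffices to prove the estimate for finite sums $\sum H_m$, because the partial sums then converge in $S_p$. Choose cutoffs $0\le\tilde\psi_m\le1$ that equal $1$ on the support of $\psi_m$, are supported in $z_m+5\delta E_m$, and have inverse Fourier transforms uniformly bounded in $L^1$. Let $H_m[g]$ be the operator with kernel $(\tilde\psi_m\hat g)(\xi+\eta)$. Then $H_m=H_m[\phi_m]$, and the kernel of $H_m[g]$ vanishes off $X_m\times Y_m$. We have
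$$\|H_m[g]\|_{S_1}\lesssim v_m\|g\|_{L^1},\qquad\|H_m[g]\|_{S_2}^2\lesssim v_m\|g\|_{L^2}^2,\qquad\|H_m[g]\|\lesssim\|g\|_{L^\infty}.$$
The first inequality holds because $H_m[g]$ is an integral of rank one operators. The second is Plancherel's theorem. The third holds because $H_m[g]$ is, up to a reflection, a compression of a Fourier multiplier.

Let $\mathcal L^p$ be the space of finite families $(g_m)$, with norm $(\sum v_m\|g_m\|_{L^p}^p)^{1/p}$. The supports of the $\tilde\psi_m$ have bounded overlap. So the map $(g_m)\mapsto\sum H_m[g_m]$ is bounded from $\mathcal L^p$ to $S_p$ for $p=1$ and $p=2$. By interpolation it is bounded for $1\le p\le2$.

Let $p>2$. Choose $s>\kappa$ with $p-2<2/(ns)$. Let $\rho_m$ and $\rho_m'$ be given by Lemma 7 for $X$ and $Y$, with $\alpha=p-2$. On the strip $0\le\operatorname{Re}z\le1$ define
$$T_z(g_m)=\sum_m\rho_m^{\,w}\,H_m[g_m]\,(\rho_m')^{w},\qquad w=\frac{pz}4-\frac12 .$$
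We compress these operators to fixed compact subsets of $X$ and $Y$. There the finitely many weights involved are bounded above and below, so $T_z$ is a bounded analytic family. Our estimates will not depend on the compact sets.

If $\operatorname{Re}z=0$, then $\operatorname{Re}w=-1/2$. By the Cauchy--Schwarz inequality and the first part of Lemma 7,
\begin{align*}
|\ip{T_z(g_m)f}{f'}|&\lesssim\sum_m\|g_m\|_{L^\infty}\,\|1_{Y_m}(\rho_m')^{-1/2}f\|\,\|1_{X_m}\rho_m^{-1/2}f'\|\\
&\lesssim\sup_m\|g_m\|_{L^\infty}\,\|f\|\,\|f'\| .
\end{align*}
If $\operatorname{Re}z=1$, then $\operatorname{Re}w=\alpha/4$. By bounded overlap, the Cauchy--Schwarz inequality and the second part of Lemma 7,
\begin{align*}
\|T_z(g_m)\|_{S_2}^2&\lesssim\sum_m\int|\hat g_m(\zeta)|^2\int_{X_m\cap(\zeta-Y_m)}\rho_m(\xi)^{\alpha/2}\rho_m'(\zeta-\xi)^{\alpha/2}\,d\xi\,d\zeta\\
&\lesssim\sum_mv_m\|g_m\|_{L^2}^2 .
\end{align*}
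By Stein's theorem, $T_{2/p}$ is bounded from $\mathcal L^p$ to $S_p$. At $z=2/p$ we have $w=0$. Take $g_m=\phi_m$, and let the compact sets exhaust $X$ and $Y$.
\end{proof}

\section{The Range of Exponents}

We now show that the restrictions involving $\mu$ and $\kappa$ reflect real obstructions.

\begin{theorem}\leavevmode
\begin{enumerate}[(a)]
\item If $(X,Y)$ is balanced and $\|a\|_{B_p(Z)}\lesssim\|H_a\|_{S_p}$ for all $a$, then $Z$ satisfies $(D_p)$.
\item If $X=Y=\Omega$, $p>2$, and $\|H_a\|\lesssim\|a\|_{B_p(Z)}$ for all $a$, then $\kappa(\Omega)\le2/(p-2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $z=x+y\in Z$, with $x\in X$ and $y\in Y$, and take $a(\zeta)=e^{\ip{\gamma(z)}{\zeta-z}}$. Then $H_a=f\otimes g$, where $f(\xi)=a(\xi+y)$ and $g(\eta)=a(x+\eta)$. Lemma 1(a) gives $\|f\|^2,\|g\|^2\lesssim v(z)$. So $\|H_a\|_{S_p}\lesssim v(z)$.

If $z_k+3\delta E_k$ meets $z+RE(z)$, then $z_k+\delta E_k\subset z+CE(z)$ by \eqref{nest}. On this set $a\gtrsim1$, again by Lemma 1(a). Using \eqref{PP},
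$$b_k\gtrsim|\phi_k(0)|^p=\Big(\int a\psi_k\Big)^p\gtrsim v_k^p .$$
Summing over these $k$ gives $\sum v_k^p\lesssim v(z)^p$, which implies $(D_p)$.

(b) Here $x_m=y_m=z_m/2$ and $E_\Omega(x_m)=\frac12E_m$. Fix $\xi_0\in\Omega$ and normalize $E_\Omega(\xi_0)$. Let $\mathcal M$ be any set of $D$ indices satisfying
$$\xi_0-x_m\in RE_\Omega(x_m),\qquad v_m\le T .$$
We claim that $D\lesssim T^{2/(p-2)}$.

Let $F$ be the ball about $0$ of radius $1/(2+2R)$. By \eqref{nest}, $2F\subset E_\Omega(x_m)$ for $m\in\mathcal M$. Fix $\varphi\in C_c^\infty(F)$ with $\varphi\ge0$ and $\int\varphi=1$, and put
$$\zeta_m=x_m+\xi_0,\qquad a=\sum_{m\in\mathcal M}\varphi(\cdot-\zeta_m),\qquad f=1_{\xi_0+F}.$$
Then $H_af$ is the sum of the $D$ functions $(\varphi*1_F)(\cdot-x_m)$. They are nonnegative and supported in $\Omega$, so
$$\|H_a\|\gtrsim D^{1/2}.$$

Since $\zeta_m/2$ is the midpoint of $x_m$ and $\xi_0$, we have $\frac12E_m\subset E(\zeta_m)\subset(1+R)E_m$ and $F\subset\frac12E(\zeta_m)$. Suppose that the support of $\psi_j$ meets $\zeta_m+F$. Then $E_j$ and $E_m$ are comparable by \eqref{nest}, and $z_j-z_m\in CE_m$. The sets $z_k+\delta E_k$ are disjoint, so each $j$ is related in this way to boundedly many $m$, and each $m$ to boundedly many $j$.

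For a related pair we have $v_j\lesssim T$. The inverse Fourier transform of $\psi_j\,\varphi(\cdot-\zeta_m)$ has $L^p$ norm $O(1)$, by Young's inequality. Hence $\|a\|_{B_p(Z)}^p\lesssim DT$. The hypothesis now gives $D^{p/2}\lesssim DT$, which proves the claim.

The sets $x_m+3\delta E_\Omega(x_m)$ cover $\Omega$. So the integral in $(U_s)$ at $\xi_0$ is at most $C\sum v_m^{-s}$, summed over the $m$ with $\xi_0-x_m\in(2R+1)E_\Omega(x_m)$. These indices have $v_m\gtrsim1$. Grouping them dyadically by $v_m$ and using the claim, we see that $(U_s)$ holds for every $s>2/(p-2)$.
\end{proof}

We can now collect our results.

\begin{theorem}
Let $\Omega\subset\R^n$ be a convex domain, $n\ge2$.
\begin{enumerate}[(a)]
\item Peller's criterion holds for THOs on $PW(\Omega)$ whenever
$$\frac{n-1}{n+1}<p<\frac{2(n-1)}{n-2},$$
with constants depending only on $n$ and $p$. For $n=2$ the range is $1/3<p<\infty$.
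\item If $\Omega$ is smooth, then the criterion holds for THOs, and also for TTOs, if and only if $p>\frac{n-1}{n+1}$.
\item If $\Omega$ is a polyhedron, then the criterion holds for THOs for all $0<p<\infty$.
\item In general, the criterion for THOs holds when $\mu(\Omega)<p<2+2/(n\kappa(\Omega))$. It fails when $p<\mu(\Omega)$ and when $p>2+2/\kappa(\Omega)$. In particular, it holds for all $1\le p<\infty$ if and only if $\kappa(\Omega)=0$.
\item If $n\ge3$ and $\Omega$ is the truncated cone $\Lambda$, then the criterion for THOs fails when $p>4(n-1)/(n-2)$.
\end{enumerate}
If $\Omega$ is centrally symmetric, then (a), (c) and (d) hold for TTOs as well.
\end{theorem}
\begin{proof}
The pairs in question are balanced by Lemma 3. Part (d) combines Theorems 2, 3 and 4, since $2\Omega$ has the same exponents as $\Omega$. Parts (a), (c) and (e) follow from (d) and Theorem 1. The constants in (a) are uniform because $\epsilon=1/2$ and the constants in Theorem 1(a) are uniform.

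In (b), the domains $X$, $Y$ and $Z$ are all smooth. By Theorem 1, Theorems 2 and 3 apply for every $p>\frac{n-1}{n+1}$. The remaining exponents are excluded by Theorem 4(a) and Theorem 1(c).

Finally, if $\Omega$ is centrally symmetric, then $-\Omega$ is a translate of $\Omega$, and TTOs are unitarily equivalent to THOs with translated $a$.
\end{proof}

\begin{remark}
Theorem 5 also applies to Hankel operators with log-concave weights. Let $V$ be a convex function on an open convex set $G\subset\R^k$, and suppose that its open epigraph $\Omega\subset\R^{k+1}$ contains no line. For $a\in L^1_{\rm loc}(2G)$, let $K$ be the operator on $L^2(G)$ with kernel
$$e^{-V(\xi)}a(\xi+\eta)e^{-V(\eta)}.$$
The map $(Jf)(\xi,t)=\sqrt2\,e^{V(\xi)-t}f(\xi)$ is an isometry from $L^2(G)$ into $L^2(\Omega)$, and $\frac12JKJ^*$ is the THO given by the function $a(\zeta)e^{-\tau}$ on $2\Omega$. Therefore
$$\|K\|_{S_p}\asymp\|a(\zeta)e^{-\tau}\|_{B_p(2\Omega)}\qquad\text{for }\ \frac k{k+2}<p<\frac{2k}{k-1},$$
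with constants independent of $V$. For $k=1$ this covers every such weight and every $p>1/3$. The choices $V=\xi^2$ and $V=-\alpha\log\xi$ with $\alpha>0$ correspond to the Hankel forms on the Fock and weighted Bergman spaces, which are treated in \cite{JPR}.
\end{remark}

\begin{remark}
Three questions are not answered here. For $n\ge3$, the largest range of $p$ valid for all convex domains ends somewhere between $2(n-1)/(n-2)$ and $4(n-1)/(n-2)$, and we have not located its endpoint. When $(D_p)$ fails, a description of the $S_p$ operators must differ from the Besov condition, and we do not give one. Lastly, we have not treated TTOs on domains, such as a triangle, for which the pair $(\Omega,-\Omega)$ is not balanced.
\end{remark}

\end{document}
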